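\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{frontmatter}

\title{Self-interference and its nonlinear edges in interacting Bose-Einstein condensates with engineered dispersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noninteracting condensate that populates both signs of the effective mass interferes with itself. We determine rigorously how a weak contact interaction $g$ affects this pattern, in a tight-binding optical lattice and in a spin-orbit-coupled condensate with both branches retained. The fringes persist at least up to times of order $|g|^{-3}\ln^2|g|$. The sharp edges become nonlinear earlier, at times of order exactly $|g|^{-3}$. In both systems the edge density then follows one parameter-free profile, which is the same for repulsion and attraction. It comes from the cubic Schr\"odinger equation with third-order dispersion and a delta function as initial state, whose solution we show to exist for all time.
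\end{abstract}

\end{frontmatter}

\section{Introduction}

The curvature of a dispersion relation decides how a wave-packet spreads. Where the curvature changes sign, so does the effective mass, and two different momenta share one group velocity. A packet containing both develops fringes without ever being split. Colas and Laussy found this self-interference for polaritons~\cite{CL}. Colas, Laussy and Davis~\cite{CLD} used it to explain the expansion observed in a spin-orbit-coupled Bose-Einstein condensate (BEC)~\cite{Kh}. Su, Lyu and Zhang~\cite{Su} analyzed noninteracting BECs in a lattice band and in the lower spin-orbit branch. They traced the fringes to the joint occupation of positive and negative masses, and the sharp edges to the inflection points. In a linear theory such edges are fold caustics with an Airy profile~\cite{Berry,Kirkby}.

Atoms in a condensate interact, and the effect of this on self-interference has been studied by simulation~\cite{CLD,Raj}. Recent simulations also show that interactions deform the Airy caustic of a matter-wave lens~\cite{Guy}. The available long-time theorems do not cover the problem. Decay results for nonlinear lattices need a higher power than the cubic one~\cite{SK,MP}. The asymptotics of the Ablowitz-Ladik lattice are known~\cite{Stewart}, but its nonlinearity vanishes at the inflection points, and the comparison with the on-site interaction~\cite{Hennig} controls only times $t\ll|g|^{-1}$. The obstacle is the edge. Its density decays as $t^{-2/3}$, so the mean-field phase there grows as $gt^{1/3}$, against $g\ln t$ in the bulk.

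Here we follow the interacting packet through the time $|g|^{-3}$ at which this phase becomes of order one. We prove that the fringes outlast that time, identify the nonlinear edge, and show that its density differs from the Airy law. To our knowledge these are the first such results for either system. The idea that a weak wave can be nonlinear only at a caustic is due to earlier work in geometric optics~\cite{HK,Carles}. Our edge equation is also familiar, from narrow-band pulses at the zero-dispersion wavelength of a fiber~\cite{Wai}. For a broad-band packet, however, its initial state is a delta function. This lies outside the sharp Sobolev theory, which requires $H^s$ with $s>-1/4$~\cite{CP}, and for the ordinary cubic Schr\"odinger equation the same initial state is ill-posed~\cite{KPV}. Our proof combines the frequency splitting of Bourgain and of Vargas and Vega~\cite{Bourgain,VV} with estimates on frequency-dependent time intervals~\cite{KT,BGT}. The main new step is an estimate that treats all distances from the inflection points at once and loses nothing between them.

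Section~\ref{ol} states and derives the results for the optical lattice. Section~\ref{soc} carries them over to spin-orbit coupling, and Sec.~\ref{conclusion} concludes.

\section{Interacting self-interference in an optical lattice}
\label{ol}

In a deep lattice the Gross-Pitaevskii (GP) equation takes the tight-binding form~\cite{TS}
\begin{equation}
i\partial_t\psi=H\psi+gN(\psi),\qquad \psi(x,0)=\varphi(x),
\label{gp}
\end{equation}
with
\[
H\psi(x)=-\tfrac12[\psi(x+1)+\psi(x-1)],\qquad N(\psi)=|\psi|^2\psi,\qquad x\in\mathbb Z .
\]
The dispersion $\omega(k)=-\cos k$ is that of Ref.~\cite{Su}, with the lattice period and the band amplitude as units. The initial state is any fixed, rapidly decaying function with $\|\varphi\|_2=1$, for example a Gaussian of any width and quasimomentum. The solution is global and conserves the norm.

We put $\eps=|g|\in(0,1]$ and $S(t)=e^{-itH}$, and write $\psi_0=S(t)\varphi$ for the noninteracting packet. Spatial integrals mean sums on the lattice, $\|\cdot\|_p$ is the spatial $L^p$ norm, and $\hat\varphi(k)=\int\varphi e^{-ikx}$. Constants, including those implied by $\lesssim$, may depend on $H$, $N$ and $\varphi$, but never on $g$.

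Near the inflection points $k_\pm=\pm k_*$,
\begin{equation}
\omega(k_j+q)=\omega_j+v_jq-\tfrac13\beta_jq^3+O(q^4),\qquad j=\pm .
\label{taylor}
\end{equation}
For the lattice, $k_*=\pi/2$, $\omega_\pm=0$, $v_\pm=\pm1$ and $\beta_\pm=\pm1/2$. We carry along three symbols that equal $1$ here and are needed in Sec.~\ref{soc}: the projector $\Pi(k)$ on the band, its unit eigenvector $s_j$ at $k_j$, and $\mu_j=s_j^\dagger N(s_j)$. The initial amplitude at the inflection point is $a_j=s_j^\dagger\hat\varphi(k_j)$.

The edges will be described by the parameter-free problem
\begin{equation}
\partial_TU+\tfrac13\partial_X^3U=-i|U|^2U,\qquad U(X,0)=\delta(X).
\label{edge}
\end{equation}
By a solution we mean a function $U=A+W$, with $\|U(T)\|_6^3$ integrable on finite time intervals, such that
\begin{equation}
A=T^{-1/3}\Ai(X/T^{1/3}),\qquad
W(T)=-i\int_0^Te^{-(T-T')\partial_X^3/3}\,|U|^2U(T')\,dT' .
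\label{mild}
\end{equation}
The envelope of edge $j$ is the solution $U_j=A_j+W_j$, with linear part $A_j$, of
\begin{equation}
\partial_TU_j+\tfrac13\beta_j\partial_X^3U_j=-i\sgn(g)\mu_j|U_j|^2U_j,\qquad U_j(X,0)=a_j\delta(X).
\label{edgej}
\end{equation}
If $\mu_ja_j=0$, then $W_j=0$. Otherwise
\begin{equation}
U_j(X,T)=\frac{a_j}{\ell_j}\,U\!\left(\frac{\sgn(\beta_j)X}{\ell_j},\frac{|\beta_j|T}{\ell_j^3}\right),\qquad
\ell_j=\frac{|\beta_j|}{|\mu_j||a_j|^2},
\label{scale}
\end{equation}
with $U$ replaced by its complex conjugate when $g\mu_j<0$. An envelope $f(X,T)$ is placed at edge $j$ by
\begin{equation}
L_jf(x,t)=\eps\, e^{i(k_jx-\omega_jt)}\int_{\mathbb R}K(x-v_jt-x')\,f(\eps x',\eps^3t)\,dx' .
\label{lift}
\end{equation}
Here $\hat K(k)=\chi(k/\kappa_*)$ and $\kappa_*=k_*/4$. The cutoff $0\le\chi\le1$ is smooth and even, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. The kernel $K$ only smooths $f$ over a few sites.

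Our results are the following.

\medskip
(A) \emph{Lifetime of the pattern.} For all $t\ge0$,
\begin{equation}
\|\psi(t)-\psi_0(t)\|_2\le C\eps\,t^{1/6}\exp\big(C\sqrt{\eps^3t}\,\big).
\label{A}
\end{equation}

(B) \emph{The nonlinear edge.} Equation~\eqref{edge} has a unique solution for all $T>0$. For every fixed $T_0$, as $g\to0$ with either sign,
\begin{equation}
\sup_{0\le t\le T_0/\eps^3}\Big\|\psi-\psi_0-\sum_js_jL_jW_j\Big\|_2=o(\eps^{1/2}).
\label{B}
\end{equation}
Moreover, let $t=T/\eps^3$ with $T>0$ fixed, and let $x=v_jt+X/\eps$, rounded down on the lattice. Then
\begin{equation}
\eps^{-1}\|\psi-\psi_0\|_2^2\to\sum_j\|W_j(T)\|_2^2,\qquad
\eps^{-2}|\psi(x,t)|^2\to|U_j(X,T)|^2,
\label{Bdens}
\end{equation}
where the second limit holds in $L^1$ on every bounded $X$ interval.

(C) \emph{Failure of the Airy law.} With $y=X/T^{1/3}$, as $T\to0$,
\begin{equation}
T^{2/3}|U(X,T)|^2=\Ai^2(y)+T^{2/3}r(y)+O(T)
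\label{C}
\end{equation}
in $L^1$ on bounded $y$ intervals. The function $r$ is real analytic and not identically zero.
\medskip

Result (A) shows that the fringes survive. For $|x/t|\le v_0<1$ and $k=\arcsin(x/t)$, stationary phase gives
\begin{equation}
|\psi_0|^2=\frac{\big|\hat\varphi(k)e^{i\Theta}+(-1)^x\hat\varphi(\pi-k)e^{-i\Theta}\big|^2}{2\pi t\cos k}+O(t^{-2}),
\label{fringe}
\end{equation}
where $\Theta=kx+t\cos k-\pi/4$. This is the beat between the positive mass at $k$ and the negative mass at $\pi-k$. We also have $\||\psi|^2-|\psi_0|^2\|_1\le2\|\psi-\psi_0\|_2$. Hence there is $c>0$ such that the interacting density has the same fringes, with an integrated error $O(\eps^{1/4})$, throughout
\[
t\le c\,|g|^{-3}\ln^2|g| .
\]

Results (B) and (C) show that an edge with $\mu_ja_j\ne0$ changes before this. Its density is, to leading order,
\begin{equation}
\frac{|a_j|^2}{\xi_j^2}\left|U\!\left(\sgn(\beta_j)\frac{x-v_jt}{\xi_j},\frac{t}{t_j^*}\right)\right|^2,\qquad
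\xi_j=\frac{|\beta_j|}{|g\mu_j||a_j|^2},\quad
t_j^*=\frac{\beta_j^2}{|g\mu_j|^3|a_j|^6}.
\label{law}
\end{equation}
In the lattice $t_j^*=1/(4|g|^3|a_j|^6)$. The exponent $3$ is exact. The first Airy lobes have norm of order $t^{-1/6}$, so by (A) their relative error is $O(\eps t^{1/3})$ for $1\ll t\ll\eps^{-3}$. By (B) and (C), the relative error in the density does not tend to zero at $t=T/\eps^3$ for small fixed $T$. We now derive these results.

\paragraph{Linear estimates}
Let $\Lambda$ be the set of odd multiples of $k_*$. For $0<\kappa\le\kappa_*$, let $P_\kappa$ be the Fourier multiplier $\sum_{k'\in\Lambda}\chi((k-k')/\kappa)$, and let $Q_\kappa=1-P_\kappa$. The multiplier is periodic, and its Fourier coefficients are $O(\kappa(1+\kappa|n|)^{-2})$. Thus $P_\kappa$ and $Q_\kappa$ are bounded on every $L^p$, uniformly in $\kappa$. Since $\Lambda-\Lambda+\Lambda=\Lambda$, three momenta within $\kappa/3$ of $\Lambda$ mix to a momentum within $\kappa$ of $\Lambda$. Therefore
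\begin{equation}
Q_\kappa N(P_{\kappa/6}u)=0 .
\label{closure}
\end{equation}

We use van der Corput's lemma~\cite{Stein}. If $|\omega^{(n)}|\ge m>0$ on an interval, with $n=2$ or $3$, then the integral of $f(k)e^{i(kx-\omega t)}$ over it is at most $C(m|t|)^{-1/n}(\sup|f|+\int|f'|)$. We have $|\omega''|\gtrsim\kappa$ on the support of $Q_\kappa$, and $|\omega'''|\gtrsim1$ near $k_\pm$. Hence
\begin{equation}
\|S(t)\|_{1\to\infty}\lesssim|t|^{-1/2}+|t|^{-1/3},\qquad
\|S(t)Q_\kappa\|_{1\to\infty}\lesssim(\kappa|t|)^{-1/2}.
\label{disp}
\end{equation}
For the free packet, integration in $k$ and Eq.~\eqref{disp} give
\begin{equation}
\|P_\kappa\psi_0\|_2\lesssim\kappa^{1/2},\qquad
\|P_\kappa\psi_0\|_\infty\lesssim\kappa,\qquad
\|Q_\kappa\psi_0\|_\infty\lesssim(\kappa t)^{-1/2}.
\label{free}
\end{equation}
Split $Q_\kappa\psi_0$ into the pieces $(Q_\nu-Q_{2\nu})\psi_0$ with $\nu=\kappa,2\kappa,\dots$, and a last piece $Q_\nu\psi_0$ with $\nu>\kappa_*/2$. By Eq.~\eqref{free} and $\|u\|_6^3\le\|u\|_\infty^2\|u\|_2$, each piece has $L^6$ norm $\lesssim\nu^{-1/6}t^{-1/3}$. Summation gives the first of the bounds
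\begin{equation}
\|Q_\kappa\psi_0\|_6^3\lesssim\kappa^{-1/2}t^{-1},\qquad \|\psi_0\|_6^3\lesssim t^{-5/6}.
\label{six}
\end{equation}
The second follows for $t\ge1$ by taking $\kappa=\kappa_*t^{-1/3}$ and adding $\|P_\kappa\psi_0\|_6\lesssim\kappa^{5/6}$. For $t\le1$ it holds because $\|\psi_0\|_6$ is bounded.

On a time interval $I$, write $L^qL^p$ for the $L^q$ norm in time of the spatial $L^p$ norm, and put $Y=L^3L^6$ and $Z=L^1L^2$. Suppose that $(i\partial_t-H)u=h$ on $I$, and let $u_I$ be the value of $u$ at the left end of $I$. With $b(\tau)=\tau^{1/2}+\tau^{2/3}$,
\begin{equation}
\|u\|_{L^\infty L^2}+b(|I|)^{-1/2}\|u\|_{L^2L^\infty}+b(|I|)^{-1/3}\|u\|_Y\lesssim\|u_I\|_2+\|h\|_Z .
\label{str}
\end{equation}
If $Q_\nu h=Q_\nu(h_1+h_2)$, then also
\begin{equation}
\|Q_\nu u\|_{L^2L^\infty}\lesssim\Big(\frac{|I|}{\nu}\Big)^{1/4}\big(\|u_I\|_2+\|h_1\|_Z\big)+\Big(\frac{|I|}{\nu}\Big)^{1/2}\|h_2\|_{L^2L^1}.
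\label{strQ}
\end{equation}
To see this, apply Young's inequality in time to Eq.~\eqref{disp}. It bounds the map $h\mapsto\int S(t-t')Q_\nu h(t')\,dt'$, retarded or not, from $L^2L^1$ to $L^2L^\infty$ by $C(|I|/\nu)^{1/2}$. This gives the $h_2$ term. It also bounds the product of $u_I\mapsto S(t)Q_\nu u_I$ with its adjoint, which gives the $u_I$ term. Minkowski's inequality then gives the $h_1$ term. The same argument without $Q_\nu$, followed by interpolation, proves Eq.~\eqref{str}.

Finally, H\"older's inequality gives
\begin{equation}
\|N(u)-N(u')\|_Z\lesssim\big(\|u\|_Y^2+\|u'\|_Y^2\big)\|u-u'\|_Y .
\label{lip}
\end{equation}
We write $\D h=-i\int_0^tS(t-t')h(t')\,dt'$, so that $w=\psi-\psi_0$ equals $g\D N(\psi)$.

\paragraph{Derivation of (A) at early times}
Let $m(t)=\eps\|N(\psi)\|_{Z(0,t)}$, which bounds $\|w(t)\|_2$. By Eqs.~\eqref{six} and \eqref{str},
\[
m(t')\lesssim\eps t^{1/6}+\eps\, b(t)\,m(t')^3,\qquad 0\le t'\le t .
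\]
For $t\le c_1\eps^{-3}$ we have $\eps b(t)(\eps t^{1/6})^2\le c_1^{5/6}+c_1$. Fix $c_1$ small. Since $m$ is continuous and $m(0)=0$, it follows that
\begin{equation}
\|w(t)\|_2\lesssim\eps t^{1/6},\qquad t\le c_1\eps^{-3}.
\label{early}
\end{equation}

\paragraph{Derivation of (A) at late times}
We prove the following step, with constants $c_0>0$ and $C_0\ge2$. If
\begin{equation}
t_0\ge c_1\eps^{-3},\qquad \eps\le\kappa\le\kappa_*,\qquad \|w(t_0)\|_2^2\le\kappa,
\label{hyp}
\end{equation}
then
\begin{equation}
\|w(t)\|_2^2\le C_0\kappa\quad\text{for }t_0\le t\le t_0+\Delta,\qquad \Delta=c_0\sqrt{t_0/\eps^3}.
\label{step}
\end{equation}
What matters is that $\Delta$ does not depend on $\kappa$.

Split $\psi=F+u$, with $F=Q_\kappa\psi_0$ and $u=w+P_\kappa\psi_0$. Then $(i\partial_t-H)u=gN(\psi)$, and $\|u(t_0)\|_2^2\le C_1\kappa$ by Eq.~\eqref{free}. Let $J\subset[t_0,t_0+\Delta]$ be the largest interval starting at $t_0$ on which $\|u\|_2^2\le2C_1\kappa$. With $\rho=(\kappa t_0)^{-1/2}$, we have on $J$
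\[
\|F\|_\infty\lesssim\rho,\qquad \|F\|_6^3\lesssim\rho^2\kappa^{1/2}.
\]

For a small $\eta\le1$, give each momentum scale $\nu$ its own time $\tau_\nu=\eta\nu/(\eps\kappa)^2$, and define
\[
M=\sup\big\{\|Q_\nu u\|_{L^2(I)L^\infty}:\ 0<\nu\le\kappa,\ I\subset J,\ |I|\le\tau_\nu\big\}.
\]
This is finite, because $u\in L^2(J)L^\infty$ and the $Q_\nu$ are uniformly bounded. By Eq.~\eqref{closure}, we may replace $N(\psi)$ in the equation for $Q_\nu u$ by $N(\psi)-N(P_{\nu/6}u)$. Pointwise,
\[
|N(\psi)-N(P_{\nu/6}u)|\lesssim|F|^3+|F||u|^2+|Q_{\nu/6}u|\big(|u|^2+|P_{\nu/6}u|^2\big).
\]
Split the source accordingly, with the part bounded by $|F|^3$ as $h_1$ and the rest as $h_2$. Since $(|I|/\nu)^{1/2}\le\eta^{1/2}/(\eps\kappa)$, Eq.~\eqref{strQ} gives
\[
\|Q_\nu u\|_{L^2(I)L^\infty}\lesssim\eps^{-1/2}\big(1+\eps\rho^2\tau_\kappa\big)
+\eta^{1/2}\big(\rho\,\tau_\kappa^{1/2}+\|Q_{\nu/6}u\|_{L^2(I)L^\infty}\big).
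\]
By Eq.~\eqref{hyp}, $\eps\rho^2\tau_\kappa=\eta/(\eps\kappa^2t_0)\le1/c_1$. The interval $I$ is a union of six intervals admissible for $\nu/6$, so the last norm is at most $\sqrt6M$. Thus $M\le C\eps^{-1/2}+C\eta^{1/2}M$, with $C$ independent of $\eta$. Fixing $\eta$ small, we obtain
\begin{equation}
M\lesssim\eps^{-1/2}.
\label{M}
\end{equation}

We now bound the growth of $u$. Because $\operatorname{Im}\psi^\dagger N(\psi)=0$ at every point,
\[
\frac{d}{dt}\|u\|_2^2=2g\int\operatorname{Im}u^\dagger N(\psi)=-2g\int\operatorname{Im}F^\dagger N(\psi).
\]
Since also $\operatorname{Im}F^\dagger N(F)=0$, the last integrand equals $\operatorname{Im}F^\dagger N(u)+O(|F|^2|u|^2+|F|^3|u|)$. Equation~\eqref{closure} gives $\int F^\dagger N(P_{\kappa/6}u)=0$. Subtracting this, we find
\[
\Big|\frac{d}{dt}\|u\|_2^2\Big|\lesssim\eps\kappa\big(\rho\,\|Q_{\kappa/6}u\|_\infty+\rho^2\big).
\]
Cover $J$ by $O(1+\eps^2\kappa\Delta)$ intervals of length at most $\tau_{\kappa/6}$. Then Eq.~\eqref{M} and the Cauchy-Schwarz inequality give
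\[
\int_J\|Q_{\kappa/6}u\|_\infty\,dt\lesssim\eps^{-1/2}\Delta^{1/2}(1+\eps^2\kappa\Delta)^{1/2}.
\]
The change of $\|u\|_2^2$ on $J$ is therefore at most
\[
C\kappa\Big[(\eps\rho^2\Delta)^{1/2}+\eps^{3/2}t_0^{-1/2}\Delta+\eps\rho^2\Delta\Big].
\]
The middle term equals $c_0$, and $\eps\rho^2\Delta\le\Delta/t_0\le c_0c_1^{-1/2}$. For small $c_0$ the change is below $C_1\kappa/2$. Hence $J$ is the whole interval, and Eq.~\eqref{step} follows from $w=u-P_\kappa\psi_0$.

By Eq.~\eqref{early}, we can start at $t_0=c_1\eps^{-3}$ with $\kappa=C_2\eps$ for some $C_2\ge1$. Each step multiplies $\kappa$ by $C_0$ and sends $T=\eps^3t$ to $T+c_0\sqrt T$. It therefore increases $\sqrt T$ by at least a fixed amount. If $\kappa$ comes to exceed $\kappa_*$, norm conservation gives $\|w\|_2^2\le4\le4\kappa/\kappa_*$ from then on. Thus $\|w\|_2^2\lesssim\eps e^{C\sqrt T}$ for all $T\ge c_1$. Together with Eq.~\eqref{early}, this proves (A).

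\paragraph{Global existence of the edge profile}
Equation~\eqref{edge} has the form~\eqref{gp} on the line, with $\omega=-k^3/3$, $g=1$ and $\psi_0=A$. Take $\Lambda=\{0\}$. Since $|\hat A|=1$ and $|\omega''|=2|k|$, Eqs.~\eqref{closure}--\eqref{lip} hold for every $\kappa>0$. The dyadic sum leading to Eq.~\eqref{six} is now infinite but converges, and one takes $\kappa=T^{-1/3}$ for all $T$.

On an interval of length $\tau$ starting at $T_1\ge0$, the free evolution $A+S(T-T_1)W(T_1)$ has $Y$ norm $\lesssim\tau^{1/18}+b(\tau)^{1/3}\|W(T_1)\|_2$. When this is small and $\tau\le1$, Eqs.~\eqref{str} and \eqref{lip} make the integral equation a contraction in a small ball of $Y$. The same inequalities give uniqueness, after subdivision of the time interval. So the solution continues as long as $\|W\|_2$ stays bounded.

The proofs of Eqs.~\eqref{early} and \eqref{step} did not use $\psi_0\in L^2$, and there is now no upper limit on $\kappa$. They give
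\[
\|W(T)\|_2\le CT^{1/6}e^{C\sqrt T}
\]
on the interval of existence. The solution is therefore global.

\paragraph{Convergence to the edge profile}
Fix $T_0$; constants may now depend on it. Norms of envelopes are taken over $0<T<T_0$, and norms of wave functions over $0<t<T_0/\eps^3$. Schur's test applied to Eq.~\eqref{lift} gives $\|L_jf\|_p\lesssim\eps^{1-1/p}\|f\|_p$. Hence
\begin{equation}
\|L_jf\|_Y\lesssim\eps^{-1/6}\|f\|_Y,\quad
\|\eps^3L_jh\|_Z\lesssim\eps^{1/2}\|h\|_Z,\quad
\|\D\|_{Z\to Y}\lesssim\eps^{-2/3},
\label{unif}
\end{equation}
the last by Eq.~\eqref{str}. Let $\D_j$ be the analogue of $\D$ for Eq.~\eqref{edgej}. We claim that, for $f_j\in Y$, $h\in Z$ and any constant vector $e$,
\begin{align}
&\Big\|\psi_0-\sum_js_jL_jA_j\Big\|_Y=o(\eps^{-1/6}),\label{i}\\
&\Big\|N\Big(\sum_js_jL_jf_j\Big)-\eps^2\sum_jN(s_j)L_j(|f_j|^2f_j)\Big\|_Z=o(\eps^{-1/2}),\label{ii}\\
&\D(\eps^3e\,L_jh)=s_j(s_j^\dagger e)L_j\D_jh+\mathcal R.\label{iii}
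\end{align}
Here $\mathcal R$ denotes any remainder that is $o(\eps^{-1/6})$ in $Y$ and $o(\eps^{1/2})$ in $L^\infty L^2$.

Two observations are used. First, if $\hat f$ has compact support and $\eps$ is small, the smoothing by $K$ has no effect. The transform of $L_jf$ at $k=k_j+\eps q$ is then $e^{-i(\omega_j+\eps v_jq)t}\hat f(q,T)$, and we omit this common phase below. Second, a function whose transform is $O(\eps)$ and is supported on a set of measure $O(\eps)$ has $L^2$ norm $O(\eps^{3/2})$ and $L^6$ norm $O(\eps^{11/6})$.

For Eq.~\eqref{i}, write $\psi_0=\psi_e+\psi_r$, where $\hat\psi_e=\sum_j\chi((k-k_j)/\kappa_*)\Pi(k)\hat\psi_0$. The part $\psi_r$ contains no inflection point, so $\|\psi_r\|_\infty\lesssim t^{-1/2}$ and $\|\psi_r\|_6\lesssim t^{-1/3}$. Fix $T>0$ and $R>1$, and decompose
\[
\psi_0=Q_{R\eps}\psi_0+P_{R\eps}\psi_r+P_{R\eps}\psi_e .
\]
By Eq.~\eqref{six}, the first term has $L^6$ norm $\lesssim\eps^{5/6}R^{-1/6}T^{-1/3}$. The same bound holds for $L_j$ applied to the part of $A_j$ with transform $[1-\chi(q/R)]\hat A_j$. The second term is $O(\eps)$ in $L^6$. By Eq.~\eqref{taylor}, the transform of the third term near $k_j$ is
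\[
\chi(q/R)\big[s_ja_je^{i\beta_jq^3T/3}+O(\eps)\big]=\chi(q/R)\big[s_j\hat A_j+O(\eps)\big].
\]
Letting $\eps\to0$ and then $R\to\infty$, we get, at each $T>0$,
\begin{equation}
\eps^{-5/6}\Big\|\psi_0-\sum_js_jL_jA_j\Big\|_6\to0 .
\label{fixedT}
\end{equation}
By Eq.~\eqref{six}, the cube of this quantity is at most $CT^{-5/6}$. Dominated convergence gives Eq.~\eqref{i}.

By Eqs.~\eqref{lip} and \eqref{unif}, it suffices to check Eqs.~\eqref{ii} and \eqref{iii} on a dense class. We take finite sums of products $\alpha(T)f(X)$ with $\alpha\in C_c^\infty(0,T_0)$ and $\hat f\in C_c^\infty(\mathbb R)$. In Eq.~\eqref{ii}, the terms with a single $j$ then cancel exactly. Every other term contains two rapidly decaying envelopes whose centers are $|v_+-v_-|T/\eps^2$ apart in $X$, so it is smaller than any power of $\eps$. In Eq.~\eqref{iii}, the component of the left side in the band has the transform
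\begin{equation}
-i\,\Pi(k)e\int_0^T\exp\Big\{-i(T-T')\,\frac{\omega(k_j+\eps q)-\omega_j-\eps v_jq}{\eps^3}\Big\}\hat h(q,T')\,dT' .
\label{duh}
\end{equation}
On the support of $\hat h$, the fraction is $-\beta_jq^3/3+O(\eps)$ and $\Pi(k)=s_js_j^\dagger+O(\eps)$. The lattice has no other component, so the second observation proves Eq.~\eqref{iii}.

Now put $\Psi=\sum_js_jL_jU_j$. Equations~\eqref{ii}, \eqref{iii} and \eqref{edgej} give
\begin{equation}
g\D N(\Psi)=\sum_js_jL_jW_j+\mathcal R .
\label{cons}
\end{equation}
With Eq.~\eqref{i}, this shows that $\psi-\Psi=g\D[N(\psi)-N(\Psi)]+o(\eps^{-1/6})$ in $Y$. Let $z(T)=\eps^{1/6}\|\psi-\Psi\|_{Y(0,T/\eps^3)}$. Divide $[0,T_0]$, independently of $\eps$, into finitely many intervals on each of which $\sum_j\|U_j\|_Y\le\zeta$. On the interval starting at $T'$, Eqs.~\eqref{lip} and \eqref{unif} give
\[
z(T)\le o(1)+C\big[z(T')+z(T')^3\big]+C\big[\zeta^2z(T)+z(T)^3\big],
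\]
with $C$ independent of $\zeta$. Choose $C\zeta^2\le1/2$. Continuity of $z$ and induction over the intervals give $z(T_0)\to0$. Then $\eps\|N(\psi)-N(\Psi)\|_Z=o(\eps^{1/2})$, and Eq.~\eqref{cons} proves Eq.~\eqref{B}.

The first limit in Eq.~\eqref{Bdens} follows by Plancherel's theorem, since $L_+W_+$ and $L_-W_-$ have disjoint spectra. For the second, Eqs.~\eqref{B} and \eqref{fixedT} show that $\eps^{-1}(\psi-\Psi)\to0$ in $L^2(dX)+L^6(dX)$. On bounded $X$ intervals around edge $j$, we have $\eps^{-1}e^{-i(k_jx-\omega_jt)}L_jf\to f$ and $\eps^{-1}L_{-j}f\to0$ in $L^p$, for $f\in L^p$ and $p=2,6$. Both statements are clear when $\hat f\in C_c^\infty$, and they extend by density. Applying them to $A_\pm$ and $W_\pm$ completes (B).

\paragraph{Derivation of (C)}
The function $V(y,s)=T^{1/3}U(T^{1/3}y,Ts)$ solves Eq.~\eqref{edge} with the nonlinearity multiplied by $\lambda=T^{1/3}$. For small $\lambda$, iteration of the contraction on $0\le s\le1$ gives
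\[
V=A-i\lambda V_1+\lambda^2V_2+O(\lambda^3),
\]
with the remainder in $L^\infty L^2$, where
\[
V_1=\int_0^se^{-(s-s')\partial_y^3/3}A^3\,ds',\qquad
V_2=-\int_0^se^{-(s-s')\partial_y^3/3}A^2V_1\,ds' .
\]
Both are real. By scaling, $V_1=B(y/s^{1/3})$ and $V_2=s^{1/3}G(y/s^{1/3})$, where $B,G\in L^2$ satisfy
\begin{equation}
B'''-yB'=3\Ai^3,\qquad G'''-yG'+G=-3\Ai^2B .
\label{ode}
\end{equation}
Thus $B$ and $G$ are analytic, and Eq.~\eqref{C} holds with $r=B^2+2G\Ai$. Using Eq.~\eqref{ode} and $\Ai''=y\Ai$, we find
\[
r'''-yr'=3\big(B'^2+2G'\Ai'\big)' .
\]

Suppose that $r\equiv0$. On $y>0$ write $B=\vartheta\Ai$, so that $G=-\vartheta^2\Ai/2$. The bracket then equals $(\vartheta'\Ai)^2$ and is constant, so $\vartheta'=c/\Ai$. If $c\ne0$, then $G\sim-c^2/(2y\Ai)$ diverges as $y\to\infty$, contradicting $G\in L^2$. If $c=0$, then $\vartheta$ is constant, and Eq.~\eqref{ode} gives $\vartheta\Ai=3\Ai^3$, which is impossible. This proves (C).

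The expansion also gives $\|W(T)\|_2\sim T^{1/6}\|B\|_2$ with $B\ne0$. By Eq.~\eqref{Bdens}, the prefactor $\eps t^{1/6}$ in (A) is therefore of the right order at $t=T/\eps^3$ for small $T$, whenever some $\mu_ja_j\ne0$.

\section{Interacting self-interference in a spin-orbit-coupled BEC}
\label{soc}

We now take Eq.~\eqref{gp} for a two-component wave function on the line, with
\begin{equation}
H=-\tfrac12\partial_x^2-i\gamma\sigma_z\partial_x+\tfrac12\Omega\sigma_x,\qquad
N(\psi)_\alpha=\sum_{\alpha'=\uparrow,\downarrow}\Gamma_{\alpha\alpha'}|\psi_{\alpha'}|^2\psi_\alpha .
\label{hsoc}
\end{equation}
Here $\gamma>0$ is the spin-orbit strength and $\Omega$ is the Rabi frequency. We assume $0<\Omega<2\gamma^2$, which is the whole range with a negative effective mass. The real symmetric matrix $\Gamma$ is arbitrary. The initial state is any normalized Schwartz spinor, and it may populate both branches.

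With $E(k)=(\gamma^2k^2+\Omega^2/4)^{1/2}$, the lower and upper branches are $\omega=k^2/2-E$ and $\omega_u=k^2/2+E$. The projector on the lower branch and the curvatures are
\[
\Pi(k)=\frac12-\frac{\gamma k\sigma_z+\Omega\sigma_x/2}{2E},\qquad
\omega''=1-\frac{\gamma^2\Omega^2}{4E^3},\qquad \omega_u''\ge1 .
\]
The curvature $\omega''$ increases with $|k|$ towards $1$ and has two simple zeros. There $E$ equals $E_*=(\gamma^2\Omega^2/4)^{1/3}$, and
\begin{equation}
k_*=\frac{\sqrt{E_*^2-\Omega^2/4}}{\gamma},\qquad
v_\pm=\pm k_*\Big(1-\frac{\gamma^2}{E_*}\Big),\qquad
\beta_\pm=\mp\frac{3\gamma^2k_*}{2E_*^2}.
\label{par}
\end{equation}
Since $\Omega/2<E_*<\gamma^2$, we have $k_*>0$ and $v_+\ne v_-$. The spinor $s_\pm$ has polarization $p_\pm=s_\pm^\dagger\sigma_zs_\pm=\mp\gamma k_*/E_*$, so
\begin{equation}
\mu_j=\tfrac14\big[\Gamma_{\uparrow\uparrow}(1+p_j)^2+2\Gamma_{\uparrow\downarrow}(1-p_j^2)+\Gamma_{\downarrow\downarrow}(1-p_j)^2\big].
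\label{mu}
\end{equation}

Results (A) and (B) hold for Eq.~\eqref{hsoc} with these parameters, and with the same function $U$. Indeed, $N$ is again a cubic polynomial with $N(z\psi)=|z|^2zN(\psi)$ for $z\in\mathbb C$ and $\operatorname{Im}\psi^\dagger N(\psi)=0$, which is all that Sec.~\ref{ol} used about it. Three points remain to be checked.

First, $\Lambda$ now contains the infinitely many distinct momenta $\pm k_*,\pm3k_*,\dots$. We keep all of them, so that Eq.~\eqref{closure} remains true. The multiplier of $Q_\kappa$ then has infinite variation. To obtain Eq.~\eqref{disp}, write $Q_\kappa=\tilde Q_\kappa Q_\kappa$, where $\tilde Q_\kappa$ has the multiplier $1-\sum_{j=\pm}\chi(2(k-k_j)/\kappa)$. This multiplier and $\Pi$ have variation bounded uniformly in $\kappa$, and both curvatures are $\gtrsim\kappa$ in modulus on its support. Van der Corput's lemma, whose constant does not depend on the interval, gives $\|S(t)\tilde Q_\kappa\|_{1\to\infty}\lesssim(\kappa|t|)^{-1/2}$. Since $Q_\kappa$ is bounded on $L^1$, the second bound in Eq.~\eqref{disp} follows. For the first, take $\kappa=\kappa_*$ and treat the neighborhoods of $k_\pm$ with $\omega'''\ne0$ and $\omega_u''\ge1$. Equation~\eqref{free} holds because $\hat\varphi$ decays rapidly along $\Lambda$. Equations~\eqref{six}--\eqref{lip} then follow as before.

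Second, the GP solution is global, by the standard argument of Ref.~\cite{Tsutsumi}. Equations~\eqref{str} and \eqref{lip} give a unique local solution in $Y$, on an interval that depends only on its $L^2$ norm, and this norm is conserved. The derivation of (A) now applies unchanged.

Third, the upper branch enters the derivation of (B) in two places. In Eq.~\eqref{i} it belongs to $\psi_r$, which still decays as $t^{-1/2}$ because $\omega_u''\ge1$. In Eq.~\eqref{iii} it adds a term of the form~\eqref{duh}, with $1-\Pi$ and $\omega_u$ in place of $\Pi$ and $\omega$. The numerator in the exponent is then $2E_*+O(\eps)$. One integration by parts in $T'$ shows that this transform is $O(\eps^3)$, so the term belongs to $\mathcal R$. This completes the derivation.

The edge density is thus again given by Eq.~\eqref{law}, with the crossover time
\begin{equation}
t_j^*=\frac{9\gamma^4k_*^2}{4E_*^4\,|g\mu_j|^3\,|s_j^\dagger\hat\varphi(k_j)|^6}.
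\end{equation}
The initial state enters only through its lower-branch amplitude at the inflection point. The two edges have opposite polarizations. If $\Gamma_{\uparrow\uparrow}\ne\Gamma_{\downarrow\downarrow}$, they have different couplings $\mu_j$, and in general they turn nonlinear at different times even when equally populated. An edge with $\mu_j=0$ keeps its Airy profile on the whole scale $|g|^{-3}$.

\section{Conclusion}
\label{conclusion}

Self-interference between positive and negative effective masses survives a weak contact interaction at least up to times of order $|g|^{-3}\ln^2|g|$, in a tight-binding lattice and under spin-orbit coupling. The edges leave the Airy law at times of order $|g|^{-3}$, while the bulk fringes are still intact. After the rescaling in Eq.~\eqref{law}, the edge densities of different initial states and of both systems fall on the single function $|U|^2$. This function does not depend on the sign of $g$, because reversing the sign only exchanges the roles of the two masses next to the inflection point.

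These are statements about the one-dimensional GP equation at weak coupling. The time scale of the edges is exact, whereas the lifetime of the bulk fringes is a lower bound. Their true lifetime and the behavior of $U$ at large $T$ remain open.

\end{document}
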